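\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\SSphere{{\mathbb S}}
\def\Ric{{\rm Ric}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Mass for nonlinear Yamabe problems]{Positive mass theorems and Penrose-type inequalities for nonlinear Yamabe problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive mass theorem for asymptotically flat manifolds whose Schouten tensor lies in the closure of the cone $\Gamma_k$, $2\le k<n/2$. It applies to the Green's functions of Li and Nguyen and answers a question of theirs. For $k=2$ we show that the Gauss--Bonnet--Chern mass is positive unless the manifold is Euclidean, that it satisfies the Penrose inequality up to a dimensional constant, and that it satisfies a sharp mass--capacity inequality whose only extremals are the $\sigma_2$-Schwarzschild manifolds. The results hold in all dimensions $n\ge5$. The manifold need not be conformally flat, a graph, or spin, and the classical positive mass theorem is not used.
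\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g_M)$ be a closed connected Riemannian manifold of positive scalar curvature. Let $G_p$ be the Green's function of its conformal Laplacian $L=\Delta-\frac{n-2}{4(n-1)}R$, normalized by $d(x,p)^{n-2}G_p(x)\to1$ as $x\to p$. The metric $G_p^{4/(n-2)}g_M$ is scalar-flat and asymptotically flat. By the positive mass theorem \cite{SY,Witten,BW}, its ADM mass, when defined, is positive unless $M$ is conformal to the round sphere. This is the global ingredient in the solution of the Yamabe problem \cite{LP}. It has two classical refinements, the Riemannian Penrose inequality \cite{HI,Bray} and Bray's mass--capacity inequality \cite{Bray}.

In this paper we prove counterparts of these three results for the curvature conditions of the fully nonlinear Yamabe problem.

Write $A_g=\frac1{n-2}\big(\Ric_g-\frac{R_g}{2(n-1)}g\big)$ for the Schouten tensor, $\lambda(A_g)$ for its eigenvalues, $\sigma_j$ for the elementary symmetric functions, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We consider open convex symmetric cones $\Gamma\subset\RR^n$ such that
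\begin{equation}\label{Eq:Cone}
\Gamma_n\subset\Gamma\subset\Gamma_2\quad\text{and}\quad a:=\mu_\Gamma^+-1>0,
\end{equation}
where $\mu_\Gamma^+$ is determined by $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$. These conditions force $n\ge5$ and $a\le\frac{n-4}2$. The main examples are the cones $\Gamma_k$ with $2\le k<\frac n2$, for which $a=\frac nk-2$. The model is the $\Gamma$-Schwarzschild metric
\begin{equation}\label{Eq:Schw}
\Big(1+\frac m{2|x|^a}\Big)^{4/a}\delta\quad\text{on }\RR^n\setminus\{0\},\qquad m>0.
\end{equation}
The eigenvalues of its Schouten tensor are a positive multiple of $(-\mu_\Gamma^+,1,\dots,1)$.

Suppose that $\lambda(A_{g_M})\in\Gamma$. Li and Nguyen \cite{LN} proved that, given a non-empty set $S=\{p_1,\dots,p_l\}\subset M$ and numbers $c_i>0$, there is a unique positive $u\in C^{1,1}_{\rm loc}(M\setminus S)$ with
\[
\lambda\big(A_{u^{4/(n-2)}g_M}\big)\in\partial\Gamma,\qquad \lim_{x\to p_i}d(x,p_i)^{n-2}u(x)=c_i .
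\]
It is called the Green's function for $\Gamma$ with poles $p_i$ and strengths $c_i$. Motivated by the compactness problem for the $\sigma_k$-Yamabe equation, they asked whether the metric $u^{4/(n-2)}g_M$ has a mass, and whether this mass is positive. For locally conformally flat $M$, positivity follows from their B\^ocher theorem \cite{LNBocher}. Expansions of the Green's functions for $\Gamma_2$ at their poles are developed by Deng and Lu \cite{DL}.

We write $r=|x|$ and $\omega=|\SSphere^{n-1}|$. The notation $f=O_l(r^{-\tau})$ means that $\partial^jf=O(r^{-\tau-j})$ for $0\le j\le l$.

\begin{definition}
A smooth complete connected manifold $(X^n,g)$ is asymptotically flat of order $\tau>0$ if, outside a compact set, it is a finite non-empty union of ends, each with coordinates on the exterior of a ball in $\RR^n$ in which $g=\delta+O_3(r^{-\tau})$.
\end{definition}

\begin{theorem}[Positive mass theorem]\label{Thm:PMT}
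Let $\Gamma$ satisfy \eqref{Eq:Cone}. Let $(X,g)$ be either
\begin{enumerate}[(a)]
\item an asymptotically flat manifold of any order $\tau>0$ with $\lambda(A_g)\in\bar\Gamma$, or
\item $(M\setminus S,u^{4/(n-2)}g_M)$, where $\lambda(A_{g_M})\in\Gamma$ and $u$ is a Green's function for $\Gamma$.
\end{enumerate}
Then, for every end $\cE$, the limit
\begin{equation}\label{Eq:Mass}
\fm_\Gamma:=\lim_{r\to\infty}\frac{r^{a+2-n}}{2(n-1)\omega}\int_{\cE\cap\{|x|<r\}}R_g\,dv_g
\end{equation}
exists in $[0,\infty]$. It vanishes if and only if $(X,g)$ is isometric to $\RR^n$. In case (b), unless $M$ is conformal to the round sphere and $l=1$, we also have
\begin{equation}\label{Eq:Pointwise}
\liminf_{x\to p_i}\ d(x,p_i)^{-a}\Big(\frac{u(x)}{c_iG_{p_i}(x)}-1\Big)>0\qquad\text{for every }i.
\end{equation}
\end{theorem}

The metric \eqref{Eq:Schw} has $\fm_\Gamma=m$, so the exponent in \eqref{Eq:Mass} is optimal. The mass does not depend on the chart, because $R_g\ge0$ and $|x|$ is asymptotic to the distance from a fixed point. Nothing is assumed about the Weyl tensor at the poles.

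\medskip
{\bf The Gauss--Bonnet--Chern mass.} For the rest of the introduction, $\Gamma=\Gamma_2$ and
\[
a=\frac{n-4}2,\qquad s=\frac{n-4}{2(n-2)} .
\]
The Gauss--Bonnet curvature is
\begin{equation}\label{Eq:L2}
L_2=|{\rm Rm}|^2-4|\Ric|^2+R^2=|W|^2+8(n-2)(n-3)\sigma_2(A).
\end{equation}
If $\tau>\frac{n-4}3$ and $L_2$ is integrable, each end has a Gauss--Bonnet--Chern mass $m_2$. This invariant was introduced by Ge, Wang and Wu \cite{GWW1} and by Li and Nguyen \cite{LNMass}; we recall it in Section \ref{Sec:GBC}. For \eqref{Eq:Schw} it equals $m^2$.

Ge, Wang and Wu asked whether $L_2\ge0$ implies $m_2\ge0$, and whether a horizon $\Sigma$ satisfies the Penrose inequality
\begin{equation}\label{Eq:PenConj}
m_2\ge\frac14\Big(\frac{|\Sigma|}\omega\Big)^{\frac{n-4}{n-1}} .
\end{equation}
Positivity and inequalities of Penrose type are known for graphs in Euclidean space \cite{GWW1,SG}, and for conformally flat manifolds with $R\ge0$ and $L_2\ge0$ \cite{GWW2}. On a conformally flat manifold the last two conditions say exactly that $\lambda(A)\in\bar\Gamma_2$. We treat general manifolds under this condition. Thus we assume:
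\begin{enumerate}[(H)]
\item $(X^n,g)$ is asymptotically flat of order $\tau>\frac{n-4}3$, $n\ge5$, $L_2$ is integrable, and $\lambda(A_g)\in\bar\Gamma_2$.
\end{enumerate}

\begin{theorem}[Positivity of the Gauss--Bonnet--Chern mass]\label{Thm:GBC}
Assume (H) and fix an end $\cE$. Let $U$ be the solution of $L_gU=0$ which tends to $1$ in $\cE$ and to $0$ in the other ends. Write $g_0=U^{4/(n-2)}g=e^{-2\phi}g$. Then the mass of $\cE$ satisfies
\begin{equation}\label{Eq:Witten}
(n-1)\,\omega\,m_2\ge\int_X\Big(\frac23|A_{g_0}|_{g_0}^2+\frac{n-4}{12}|d\phi|_{g_0}^4\Big)dv_{g_0}.
\end{equation}
In particular $m_2\ge0$, with equality if and only if $(X,g)$ is isometric to $\RR^n$.
\end{theorem}

\begin{theorem}[Penrose inequality up to a constant]\label{Thm:Penrose}
Assume (H). Let $\Omega\subset X$ be a connected open set with smooth compact boundary $\Sigma\ne\emptyset$ which differs from an end $\cE$ by a bounded set. Let $H$ be the mean curvature of $\Sigma$, with the sign for which large coordinate spheres have $H>0$. Let $\cA(\Sigma)$ be the infimum of the areas of hypersurfaces in $\Omega$ separating $\Sigma$ from infinity. Then
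\[
\cA(\Sigma)^{\frac{n-4}{n-1}}\le C(n)\Big(m_2+\int_\Sigma H_+^3\Big),
\]
where $m_2$ is the mass of $\cE$. In particular, if $\Sigma$ is minimal and outer-minimizing, then $m_2\ge C(n)^{-1}|\Sigma|^{\frac{n-4}{n-1}}$.
\end{theorem}

\medskip
{\bf A sharp mass--capacity inequality.} Suppose that the ends $\cE_1,\dots,\cE_l$ of $X$ are divided into two non-empty families, labelled $+$ and $-$. Let $U_\pm$ be the solution of $L_gU_\pm=0$ which tends to $1$ in the ends labelled $\pm$ and to $0$ in the others. For an end $\cE_i$ labelled $\pm$, define its capacity by
\[
\cC_i=\lim_{r\to\infty}r^{n-2}U_\mp>0 .
\]

\begin{theorem}[Mass--capacity inequality]\label{Thm:Cap}
Assume (H) and let the ends be divided as above. Then
\begin{equation}\label{Eq:Cap}
\sum_{i=1}^lm_2(\cE_i)\ge4\sum_{i=1}^l\cC_i^{\frac{n-4}{n-2}} .
\end{equation}
Equality holds if and only if $(X,g)$ is isometric to \eqref{Eq:Schw} for some $m>0$.
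\end{theorem}

\begin{corollary}\label{Cor:Boundary}
Let $(X,g)$ have one end and a non-empty compact totally geodesic boundary, and otherwise satisfy (H). Let $U_N$ and $U_D$ be the solutions of $L_gU=0$ which tend to $1$ at infinity and have zero Neumann and Dirichlet data, respectively. Then
\[
m_2\ge4\,\cC^{\frac{n-4}{n-2}},\qquad\text{where }\cC=\tfrac12\lim_{r\to\infty}r^{n-2}(U_N-U_D).
\]
Equality holds if and only if $(X,g)$ is the region $\{|x|^a\ge m/2\}$ of \eqref{Eq:Schw}.
\end{corollary}

Bray's inequality for scalar-flat manifolds with minimal boundary reads $m_{ADM}\ge2\cC$ in this notation. For Green's functions, Theorem \ref{Thm:Cap} bounds the regular part of the nonlinear Green's function from below by the linear one.

\begin{corollary}\label{Cor:Green}
Let $n\ge5$ and $\lambda(A_{g_M})\in\Gamma_2$. Let $u$ be the Green's function for $\Gamma_2$ with two poles $p_1,p_2$ of strength one. Suppose that at each pole some conformal metric equals $\delta+O(|y|^d)$ in some smooth local coordinates $y$, with $d>\frac{n-4}2$. (This always holds if $n\le7$.) Then the numbers $b_i=\limsup_{x\to p_i}(u^s-G_{p_i}^s)(x)$ satisfy
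\[
b_1^2+b_2^2\ge2\,G_{p_1}(p_2)^{2s}.
\]
Equality holds on the round sphere.
\end{corollary}

All the proofs rest on a divergence identity for $\sigma_2$ under conformal changes, Proposition \ref{Prop:Id}. It plays the part of the Lichnerowicz formula in Witten's argument, with a solution of the conformal Laplace equation in place of the harmonic spinor. It is a pointwise form of integrations by parts familiar from the work of Chang, Gursky and Yang \cite{CGY} and of Ge, Lin and Wang \cite{GLW}. The idea of comparing a metric in $\bar\Gamma_2$ with a conformal metric of known scalar curvature is also present in \cite{GLW}. Three other tools are borrowed: the flux of the Einstein tensor as a measure of mass (see \cite{Herzlich}), the $p$-harmonic approximation of inverse mean curvature flow \cite{Moser,AFM}, and the cylindrical conformal metric of Agostiniani and Mazzieri \cite{AM}.

Our results have two limitations. Hypothesis (H) is stronger than $L_2\ge0$, so the questions of \cite{GWW1} are not settled in their original form. Also, the quantitative inequalities are proved only for $k=2$, and we do not obtain the constant in \eqref{Eq:PenConj}. We leave the following open.

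\begin{question}
Does \eqref{Eq:PenConj} hold under (H) for outer-minimizing minimal hypersurfaces? Do Theorems \ref{Thm:Penrose} and \ref{Thm:Cap} have analogues for $\fm_{\Gamma_k}$ when $3\le k<\frac n2$?
\end{question}

The paper is organized as follows. Section \ref{Sec:Id} contains the divergence identity. Theorems \ref{Thm:PMT}, \ref{Thm:GBC} and \ref{Thm:Penrose} are proved in Sections \ref{Sec:PMT}, \ref{Sec:GBC} and \ref{Sec:Penrose}. Theorem \ref{Thm:Cap} and its corollaries are proved in Section \ref{Sec:Cap}. An appendix treats scalar-flat ends with square integrable Weyl tensor.

\section{A conformal divergence identity}\label{Sec:Id}

For a symmetric $2$-tensor $A$ we put $T(A)=(\tr A)g-A$. Then $2\sigma_2(A)=(\tr A)^2-|A|^2$. By the contracted Bianchi identity, $T(A_g)=\frac1{n-2}(\frac12R_g\,g-\Ric_g)$ is divergence-free. We write $T\nu$ for the vector dual to $T(\nu,\cdot)$, and $S_r$ for the sphere $\{|x|=r\}$ in an end.

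\subsection{The identity}

\begin{lemma}\label{Lem:Alg}
Let $\Gamma$ satisfy \eqref{Eq:Cone}, let $\lambda(A_g)\in\bar\Gamma$, and put $T=T(A_g)$. Then $T\ge0$, and for every unit vector $\nu$,
\[
(n-2-a)\,T(\nu,\nu)\le\tr T,\qquad \Ric_g(\nu,\nu)\ge-a\,T(\nu,\nu).
\]
\end{lemma}

\begin{proof}
The cone $\bar\Gamma_2$ is given by $|A|\le\tr A$, so $T\ge0$. Let $y=T(\nu,\nu)/(n-1)$. The set of symmetric matrices with eigenvalues in $\bar\Gamma$ is convex \cite[Lemma B.1]{LN}. Averaging $A_g$ over the orthogonal maps fixing $\nu$ therefore gives $(A_g(\nu,\nu),y,\dots,y)\in\bar\Gamma$. Hence $A_g(\nu,\nu)\ge-(a+1)y$. It remains to note that
\[
\tr T=(n-1)\big(A_g(\nu,\nu)+(n-1)y\big),\qquad \Ric_g(\nu,\nu)=(n-1)\big(A_g(\nu,\nu)+y\big).\qedhere
\]
\end{proof}

Let $g'$ be a smooth metric and $\hat g=e^{2\phi}g'$. In this subsection all traces, norms and derivatives are taken with respect to $g'$. The Schouten tensors $A$ of $g'$ and $\hat A$ of $\hat g$ are related by
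\begin{equation}\label{Eq:Conf}
\hat A=A-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g'.
\end{equation}
Put $T=T(A)$ and $\hat T=T(\hat A)$, and define the vector field
\begin{equation}\label{Eq:V}
V[g',\hat g]=-(T+\hat T)\nabla\phi-\frac{n-1}6|d\phi|^2\nabla\phi .
\end{equation}

\begin{proposition}\label{Prop:Id}
The vector field $V=V[g',\hat g]$ satisfies
\[
\Div V=2\sigma_2(\hat A)-2\sigma_2(A)+\frac{n-4}3\Big[(T+2\hat T)(\nabla\phi,\nabla\phi)+\frac{n-1}4|d\phi|^4\Big].
\]
\end{proposition}

\begin{proof}
Write $\sigma=\tr A$, $\hat\sigma=\tr\hat A$, $q=|d\phi|^2$, $\mathsf t=T(\nabla\phi,\nabla\phi)$ and $\hat{\mathsf t}=\hat T(\nabla\phi,\nabla\phi)$. We have $\Div T=0$. Since $\hat T$ is divergence-free with respect to $\hat g$,
\begin{equation}\label{Eq:DivT}
\Div\hat T=-(n-2)\hat T\nabla\phi+(n-1)\hat\sigma\nabla\phi .
\end{equation}
We express $\nabla^2\phi$ by \eqref{Eq:Conf} and use $\langle T+\hat T,A-\hat A\rangle=2\sigma_2(A)-2\sigma_2(\hat A)$. This gives
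\[
\Div\big((T+\hat T)\nabla\phi\big)=2\sigma_2(A)-2\sigma_2(\hat A)+\mathsf t-(n-3)\hat{\mathsf t}+\frac{n-1}2(\hat\sigma-\sigma)q .
\]
By \eqref{Eq:Conf} again,
\[
\Delta\phi=\sigma-\hat\sigma-\frac{n-2}2q,\qquad \nabla^2\phi(\nabla\phi,\nabla\phi)=(\sigma-\hat\sigma)q+\hat{\mathsf t}-\mathsf t+\frac12q^2 .
\]
Therefore
\[
\Div(q\nabla\phi)=3(\sigma-\hat\sigma)q+2(\hat{\mathsf t}-\mathsf t)-\frac{n-4}2q^2 .
\]
In the combination \eqref{Eq:V} the terms $(\hat\sigma-\sigma)q$ cancel, and the identity follows.
\end{proof}

If $\phi$ is only $C^{1,1}_{\rm loc}$, mollification shows that \eqref{Eq:DivT} and Proposition \ref{Prop:Id} hold in the sense of distributions. The divergence theorem may then be used with the spheres $S_r$ for almost every $r$. We restrict to such radii without further comment.

\begin{corollary}\label{Cor:Ineq}
Let $n\ge5$ and $\lambda(\hat A)\in\bar\Gamma_2$. Suppose that $A=B+E$, where $T(B)\ge0$ and $\tr E=0$. Then
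\[
\Div V\ge-2\sigma_2(A)-\frac13|E|^2+\frac{n-4}{12}|d\phi|^4 .
\]
\end{corollary}

\begin{proof}
We have $\sigma_2(\hat A)\ge0$, $\hat T\ge0$, and
\[
T(\nabla\phi,\nabla\phi)\ge-|E|\,|d\phi|^2\ge-\frac{|E|^2}{n-2}-\frac{n-2}4|d\phi|^4.\qedhere
\]
\end{proof}

\subsection{Comparison with the scalar-flat metric}

We use the following standard facts; see \cite{Bartnik,LP}.

\begin{lemma}\label{Lem:Lin}
Let $(X,g)$ be asymptotically flat of order $\tau\in(0,n-2)$, with $R_g\ge0$.
\begin{enumerate}[(i)]
\item Given a non-empty family of ends, there is a unique solution of $L_gU=0$ which tends to $1$ in these ends and to $0$ in the others. It satisfies $0<U\le1$, and $U=1+O_2(r^{-\tau})$ in the given ends.
\item If $L_gv=0$ in an end and $v\to0$, then $v=Cr^{2-n}+O_2(r^{2-n-\epsilon})$ for some $\epsilon>0$. If $v>0$, then $C>0$.
\end{enumerate}
\end{lemma}

Now let $u$ be a Green's function for $\Gamma$, and write $d=d(\cdot,p_i)$. We recall the following from \cite{LN} (property (d) after Theorem 1.2, Remark 4.3, and Sections 4.3--4.4).
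\begin{enumerate}[(G1)]
\item $u\ge\sum_ic_iG_{p_i}$, and $d^{n-2}u=c_i+O(d^\kappa)$ near $p_i$ for some $\kappa>0$.
\item On compact subsets of $M\setminus S$, $u$ is a uniform limit of smooth functions $u_j$ whose metrics have Schouten tensor in $\Gamma$. They solve a fixed concave equation with constant right-hand sides tending to zero.
\end{enumerate}
The interior derivative estimates used in \cite[Section 4.3]{LN}, applied to $u_j$ on rescaled annuli around $p_i$, give
\begin{equation}\label{Eq:GEst}
|\nabla\log u|\le Cd^{-1},\qquad|\nabla^2\log u|\le Cd^{-2}.
\end{equation}
We interpolate between (G1) and \eqref{Eq:GEst}, and invert and rescale normal coordinates at $p_i$. This yields coordinates with $r\sim c_i^{2/(n-2)}/d$ in which
\begin{equation}\label{Eq:GAF}
u^{4/(n-2)}g_M=\delta+O_1(r^{-\tau})\quad\text{for some }\tau>0 .
\end{equation}

Let $(X,g)$ be as in Theorem \ref{Thm:PMT} and fix an end $\cE$. We associate with it a smooth scalar-flat metric $g_0=e^{-2\phi}g$. In case (a), $g_0=U^{4/(n-2)}g$, with $U$ as in Theorem \ref{Thm:GBC}. In case (b), if $\cE$ corresponds to $p_i$, then $g_0=(c_iG_{p_i})^{4/(n-2)}g_M$. In both cases $\phi\ge0$, $\phi\to0$ in $\cE$, and $\phi\to\infty$ in the other ends.

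\begin{proposition}\label{Prop:Basic}
With this notation,
\[
\liminf_{r\to\infty}\int_{S_r\subset\cE}V[g_0,g]\cdot\nu\ \ge\ \int_X\Big(\frac23|A_{g_0}|^2+\frac{n-4}{12}|d\phi|^4\Big)dv_{g_0},
\]
where all quantities refer to $g_0$ and $\nu$ points to infinity. If the left-hand side is zero, then $(X,g)$ is isometric to $\RR^n$.
\end{proposition}

\begin{proof}
Apply Corollary \ref{Cor:Ineq} with $g'=g_0$ and $B=0$. Then $E=A_{g_0}$ and $-2\sigma_2(A_{g_0})=|A_{g_0}|^2$. Integrate over a region cut off by a large sphere in each end.

In an end other than $\cE$, the metric $g_0$ is comparable to $r^{-4}\delta$. By Lemma \ref{Lem:Lin}(ii) or \eqref{Eq:GEst}, we have $|d\phi|_{g_0}\le Cr$ and $|A_{g_0}|_{g_0}+|A_g|_{g_0}\le Cr^2$ there. So $|V|_{g_0}\le Cr^3$, while $S_r$ has $g_0$-area at most $Cr^{1-n}$. The flux through $S_r$ is $O(r^{4-n})$ and tends to zero. This proves the inequality.

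If the left-hand side vanishes, then $\phi\equiv0$, there is only one end, and $g=g_0$ is Ricci-flat. As $g$ has asymptotic volume ratio one, it is Euclidean by the Bishop--Gromov theorem.
\end{proof}

\section{The positive mass theorem}\label{Sec:PMT}

In this section we prove Theorem \ref{Thm:PMT}. The point is that the cone condition bounds the Einstein tensor by its trace. The errors in the Bianchi identity are then relative errors, however slowly the metric decays.

\begin{proof}[Proof of Theorem \ref{Thm:PMT}]
Put $\beta=n-2-a>0$ and $T=T(A_g)$. In both cases $g=\delta+O_1(r^{-\tau})$ in $\cE$; see \eqref{Eq:GAF}.

\medskip
\noindent{\it Step 1: Monotonicity.} Let $Y=\nabla(r^2/2)=r|\nabla r|\,\nu$, where $\nu$ is the unit normal of $S_r$. Then $\nabla Y=g+O(r^{-\tau})$ and $|\nabla r|=1+O(r^{-\tau})$. Define
\[
F(r)=\int_{S_r}T(Y,\nu)\ge0,\qquad J(r)=\int_{S_r}\tr T=\frac12\int_{S_r}R_g .
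\]
Since $T$ is weakly divergence-free, $F$ has a locally Lipschitz representative. As $|T|\le\tr T$,
\begin{equation}\label{Eq:Fprime}
F'(r)=\int_{S_r}\frac{\langle T,\nabla Y\rangle}{|\nabla r|}=(1+O(r^{-\tau}))\,J(r).
\end{equation}
By Lemma \ref{Lem:Alg}, $\beta F\le(1+Cr^{-\tau})\,rJ$. Hence $rF'\ge(\beta-Cr^{-\tau})F$ for $r\ge r_0$, where $r_0$ is large. Thus, for a suitable $C'$,
\begin{equation}\label{Eq:Mono}
e^{-C'r^{-\tau}}r^{-\beta}F(r)\quad\text{is non-decreasing for }r\ge r_0 .
\end{equation}

There are two possibilities. If $F\not\equiv0$ on $[r_0,\infty)$, then $r^{-\beta}F$ has a limit in $(0,\infty]$. In particular $F\to\infty$, and \eqref{Eq:Fprime} shows that $\fm_\Gamma$ exists and equals $\lim r^{-\beta}F/((n-1)\omega)>0$. If $F\equiv0$ on $[r_0,\infty)$, then $J\equiv0$ there. So $\fm_\Gamma=0$ and $A_g=0$ for $r\ge r_0$.

\medskip
\noindent{\it Step 2: Rigidity.} Suppose that $\fm_\Gamma=0$, so that $A_g=0$ for $r\ge r_0$. There $U$ is $g$-harmonic in case (a), and $u/(c_iG_{p_i})$ is $g_0$-harmonic in case (b). Lemma \ref{Lem:Lin}(ii) gives $\phi=O_2(r^{2-n})$. By \eqref{Eq:Conf}, $A_{g_0}=O(r^{-n})$. Hence $V[g_0,g]=O(r^{1-2n})$ and its flux tends to zero. By Proposition \ref{Prop:Basic}, $(X,g)$ is isometric to $\RR^n$. The converse is trivial. In case (b), if $X$ is Euclidean, then $l=1$ and $M$ is conformal to the round sphere, as in \cite[Section 3]{LN}.

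\medskip
\noindent{\it Step 3: Proof of \eqref{Eq:Pointwise}.} We are in the first case of Step 1. By \eqref{Eq:Mono}, $F(2r)\ge(2^\beta-o(1))F(r)$ and $F(r)\ge cr^\beta$. So \eqref{Eq:Fprime} gives
\[
\int_{\{r\le|x|\le2r\}}R_g\,dv_g\ge cr^\beta\quad\text{for large }r .
\]
The function $w=u/(c_iG_{p_i})\ge1$ satisfies $-\Delta_{g_0}w=\frac{n-2}{4(n-1)}R_g\,w^{\frac{n+2}{n-2}}\ge0$. The Dirichlet Green's function of $g_0$ on $\{r/2<|x|<4r\}$ is at least $cr^{2-n}$ at pairs of points of $\{r\le|x|\le2r\}$. Hence $w-1\ge cr^{\beta+2-n}=cr^{-a}$ on this set.
\end{proof}

\section{The Gauss--Bonnet--Chern mass}\label{Sec:GBC}

From now on $\Gamma=\Gamma_2$ and $a=\frac{n-4}2$. Decreasing $\tau$ if necessary, we assume that $\frac{n-4}3<\tau\le a$.

Write $L_2=P^{ijkl}R_{ijkl}$, where $P$ is the divergence-free tensor of \cite{GWW1}; it is linear in the curvature. The mass of an end is
\[
m_2=\frac1{2(n-1)(n-2)(n-3)\omega}\lim_{r\to\infty}\int_{S_r}P^{ijkl}\,\partial_lg_{jk}\,\nu_i .
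\]
We use the following equivalent description. Let $g'=\delta+h$ be a metric on the end with $h=O_2(r^{-\tau})$, and extend $h$ smoothly to $\RR^n$. Let dots denote linearizations at $\delta$. The quadratic part of $L_2$ is
\begin{equation}\label{Eq:Q}
Q(h)=|\dot W(h)|^2+8(n-2)(n-3)\sigma_2(\dot A(h))=2\,\partial_i\big(\dot P^{ijkl}(h)\,\partial_lh_{jk}\big).
\end{equation}
Set
\[
m_2(g',r)=\frac1{4(n-1)(n-2)(n-3)\omega}\int_{\{|x|<r\}}Q(h)\,dx .
\]
By \eqref{Eq:Q} this is a flux through $S_r$, bilinear in $\partial h$ and $\partial^2h$. Cubic terms contribute $O(r^{n-4-3\tau})=o(1)$ to such fluxes. In particular $m_2=\lim_{r\to\infty}m_2(g,r)$.

\begin{lemma}\label{Lem:Change}
If $g'=\delta+O_2(r^{-\tau})$ and $\hat g=e^{2\phi}g'$ with $\phi=O_2(r^{-\tau})$, then
\[
m_2(\hat g,r)-m_2(g',r)=\frac1{(n-1)\omega}\int_{S_r}V[g',\hat g]\cdot\nu+o(1).
\]
\end{lemma}

\begin{proof}
We have $\hat g=\delta+h+2\phi\delta+O_2(r^{-2\tau})$, and the last term changes $m_2(\hat g,r)$ by $o(1)$. Adding $2\phi\delta$ to $h$ does not change $\dot W$, and it changes $\dot A$ to $\dot A'=\dot A-\partial^2\phi$. The tensors $T(\dot A)$ and $T(\dot A')$ are divergence-free on $\RR^n$. Hence
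\[
Q(h+2\phi\delta)-Q(h)=-4(n-2)(n-3)\Div\big((T(\dot A)+T(\dot A'))\nabla\phi\big).
\]
Finally, $-(T(\dot A)+T(\dot A'))\nabla\phi=V[g',\hat g]+O(r^{-3-3\tau})$.
\end{proof}

The next lemma is proved in Appendix \ref{Sec:App}.

\begin{lemma}\label{Lem:Flat}
Let $g'=\delta+O_2(r^{-\tau})$ be a scalar-flat metric on an end, with $\tau>\frac{n-4}3$ and $W_{g'}\in L^2$. Then $A_{g'}\in L^2$ and $m_2(g',r)\to0$ as $r\to\infty$.
\end{lemma}

Under (H), both terms on the right of \eqref{Eq:L2} are non-negative, so $W_g\in L^2$. The lemma therefore applies to each scalar-flat metric $U^{4/(n-2)}g$ of Lemma \ref{Lem:Lin}(i), in each end where $U\to1$.

\begin{proof}[Proof of Theorem \ref{Thm:GBC}]
By Lemmas \ref{Lem:Change} and \ref{Lem:Flat}, the flux of $V[g_0,g]$ through $S_r\subset\cE$ converges to $(n-1)\omega\,m_2$. Now apply Proposition \ref{Prop:Basic}. If $(X,g)$ is Euclidean, then $\phi=0$ and the flux vanishes.
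\end{proof}

\begin{remark}
The proofs of Theorems \ref{Thm:PMT}(a) and \ref{Thm:GBC} apply without change to ends modelled on free quotients of $\RR^n\setminus\{0\}$ by finite subgroups of $O(n)$, with ``isometric to $\RR^n$'' replaced by ``Ricci-flat''. In contrast, the ADM mass of a scalar-flat manifold with such an end can be negative \cite{LeBrun}.
\end{remark}

\section{The Penrose inequality}\label{Sec:Penrose}

In this section we prove Theorem \ref{Thm:Penrose}. The mean curvature of hypersurfaces moving out from $\Sigma$ can reach its Euclidean size only by passing through negative Ricci curvature. We bound this negative curvature by the right-hand side of \eqref{Eq:Witten}.

Let $1<p<2$, and let $v$ be the $p$-harmonic function on $\Omega$ with $v=1$ on $\Sigma$ and $v\to0$ at infinity. We recall some standard facts; see \cite{AFM,BFM}. The function $v$ is positive, lies in $C^1(\bar\Omega)$, is smooth where $\nabla v\ne0$, and has no critical point on $\Sigma$. There is $\ell=\ell(p)>0$ such that
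\begin{equation}\label{Eq:wAs}
w:=-\frac{p-1}{n-p}\log v=\log\frac r\ell+o(1),\qquad\int_\Omega|\nabla v|^p=\omega\Big(\frac{n-p}{p-1}\Big)^{p-1}\ell^{\,n-p},
\end{equation}
and the expansion of $w$ may be differentiated twice. (Radial barriers show that $v$ is comparable to $r^{-\frac{n-p}{p-1}}$. Its blow-downs are therefore multiples of this function \cite{KV}. The multiple is fixed by the conserved flux, and Schauder estimates give convergence in $C^2$.)

\begin{proof}[Proof of Theorem \ref{Thm:Penrose}]
Let $g_0=e^{-2\phi}g$ be as in Theorem \ref{Thm:GBC}, and write $A_0=A_{g_0}$. All norms and derivatives below refer to $g$, and $C$ denotes constants depending only on $n$. By \eqref{Eq:Witten},
\begin{equation}\label{Eq:Energy}
\int_Xe^{-(n-4)\phi}\big(|A_0|^2+|d\phi|^4\big)\,dv_g\le Cm_2 .
\end{equation}
In Steps 1 and 2 we work on the set where $f:=|\nabla w|>0$. Let $\nu=\nabla w/f$. Let ${\rm II}$ and $H$ be the second fundamental form and mean curvature of the level sets of $w$, and let $\nabla^\top$ be the tangential gradient. Then $\nabla_\nu\nu=\nabla^\top f/f$.

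\medskip
\noindent{\it Step 1: A Bochner inequality.} Put $\zeta=f+\partial_\nu f/f$. The equation for $v$ reads
\[
H=(n-1)f-(p-1)\zeta .
\]
It follows that
\[
\Div(f^3\nu)=f^3\big((n-4)f+(4-p)\zeta\big).
\]
We also have $\Div(H\nu-\nabla_\nu\nu)=H^2-|{\rm II}|^2-\Ric(\nu,\nu)$ and $|{\rm II}|^2\ge\frac{H^2}{n-1}$. With $\kappa=2-\frac{(n-2)(p-1)}{n-1}\in(1,2)$, this gives
\[
\Div\big(f^2(H\nu-\nabla_\nu\nu)\big)\le f^2H\big((n-4)f+\kappa\zeta\big)-2|\nabla^\top f|^2-f^2\Ric(\nu,\nu).
\]
Let $\gamma=\frac{(n-1)\kappa}{4-p}\ge1$ and $Y=f^2(H\nu-\nabla_\nu\nu)-\gamma f^3\nu$. Then
\begin{equation}\label{Eq:Ynu}
Y\cdot\nu=f^2(H-\gamma f)=\frac{n-p}{4-p}f^3-(p-1)f^2\zeta ,
\end{equation}
and the two divergence formulas combine to
\begin{equation}\label{Eq:DivY}
\Div Y\le(n-4)f\,Y\cdot\nu-(p-1)f^2\zeta^2-2|\nabla^\top f|^2-f^2\Ric(\nu,\nu).
\end{equation}

\medskip
\noindent{\it Step 2: The Ricci term.} By Lemma \ref{Lem:Alg}, $-\Ric(\nu,\nu)\le a\,T(A_g)(\nu,\nu)$, and $T(A_g)(\nu,\nu)$ is the trace of $A_g$ over $\nu^\perp$. The trace of $\nabla^2\phi$ over $\nu^\perp$ equals $\Div\nabla^\top\phi+\nabla\phi\cdot\nabla_\nu\nu+H\partial_\nu\phi$. So \eqref{Eq:Conf} yields
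\begin{equation}\label{Eq:RicBd}
-\Ric(\nu,\nu)\le-a\Div\nabla^\top\phi+C\Big(|A_0|+|d\phi|^2+\big(f+(p-1)|\zeta|+\tfrac{|\nabla^\top f|}f\big)|d\phi|\Big).
\end{equation}
Define
\[
\Lambda=e^{-(n-4)(w+\phi)}\le1,\qquad Z=\Lambda\big(Y+af^2\nabla^\top\phi\big).
\]
In $\Div Z$, the derivative of $e^{-(n-4)w}$ cancels the first term on the right of \eqref{Eq:DivY}. The term $af^2\Div\nabla^\top\phi$ cancels the first term from \eqref{Eq:RicBd}. The remaining new terms are at most $C\Lambda\big(|Y|+f|\nabla^\top f|+f^2|d\phi|\big)|d\phi|$, and $|Y|\le Cf^3+(p-1)f^2|\zeta|+f|\nabla^\top f|$. We absorb the factors $(p-1)\zeta$ and $\nabla^\top f$ by the Cauchy inequality and obtain
\[
\Div Z\le\Lambda\Big[-\frac{p-1}2f^2\zeta^2+C\big(f^2|A_0|+f^2|d\phi|^2+f^3|d\phi|\big)\Big].
\]
Let $\varpi=1+e^{-w/3}\in(1,2]$. By \eqref{Eq:Ynu} and $\frac{n-p}{4-p}\ge1$,
\[
\nabla\varpi\cdot Z=-\tfrac13e^{-w/3}\Lambda f\,Y\cdot\nu\le\Lambda\Big[-\frac14e^{-w/3}f^4+\frac{p-1}2f^2\zeta^2\Big].
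\]
We add this to $\varpi\Div Z$ and use Young's inequality to absorb all powers of $f$. Since $n\ge5$ and $w\ge0$, we find
\begin{equation}\label{Eq:DivZ}
\Div(\varpi Z)\le C\Lambda e^{w}\big(|A_0|^2+|d\phi|^4\big)\le Ce^{-(n-4)\phi}\big(|A_0|^2+|d\phi|^4\big).
\end{equation}

\medskip
\noindent{\it Step 3: Integration.} Let $\chi_\epsilon$ be a smooth non-decreasing function with $\chi_\epsilon=0$ on $[0,\epsilon]$, $\chi_\epsilon=1$ on $[2\epsilon,\infty)$ and $\chi_\epsilon'\le2/\epsilon$. The field $\chi_\epsilon(f)\varpi Z$ is smooth on $\bar\Omega$. By \eqref{Eq:Ynu},
\begin{align*}
\Lambda^{-1}Z\cdot\nabla f&=\Big(\frac{n-p}{4-p}f^3-(p-1)f^2\zeta\Big)f(\zeta-f)-f|\nabla^\top f|^2+af^2\nabla^\top\phi\cdot\nabla f\\
&\le C(n,p)\big(f^5+f^3|d\phi|^2\big).
\end{align*}
So the term $\chi_\epsilon'(f)\varpi Z\cdot\nabla f$ is bounded above by $O(\epsilon^2)$ on bounded sets. We integrate between $\Sigma$ and a large sphere $S_r$, and let $\epsilon\to0$ and then $r\to\infty$. On $\Sigma$ we have $\varpi Z\cdot\nu=2\Lambda f^2(H-\gamma f)\le CH_+^3$. By \eqref{Eq:wAs}, the flux through $S_r$ tends to $\frac{n-p}{4-p}\omega\ell^{n-4}$. Thus \eqref{Eq:DivZ} and \eqref{Eq:Energy} give
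\begin{equation}\label{Eq:ell}
\ell(p)^{n-4}\le C\Big(m_2+\int_\Sigma H_+^3\Big)\qquad\text{for all }1<p<2 .
\end{equation}

\medskip
\noindent{\it Step 4: The limit $p\to1$.} We argue as in \cite{AFM}. The Sobolev inequality on $\Omega$ gives $\|v\|_{np/(n-p)}\le C_\Omega\|\nabla v\|_p$, with $C_\Omega$ independent of $p\in(1,2)$. Put $q=\frac{(n-1)p}{n-p}$. By the coarea formula and H\"older's inequality,
\[
\cA(\Sigma)\le\int_\Omega|\nabla v^q|\le q\,\|v\|_{np/(n-p)}^{q-1}\|\nabla v\|_p\le q\,C_\Omega^{q-1}\Big(\int_\Omega|\nabla v|^p\Big)^{\frac{n-1}{n-p}} .
\]
As $p\to1$ we have $q\to1$, so \eqref{Eq:wAs} gives $\cA(\Sigma)\le\omega\liminf_{p\to1}\ell(p)^{n-1}$. Together with \eqref{Eq:ell}, this proves the theorem.
\end{proof}

\section{The mass--capacity inequality}\label{Sec:Cap}

To prove Theorem \ref{Thm:Cap} we compare $g$ with the conformal metric
\[
g_1=(U_+^s+U_-^s)^{4/a}g .
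\]
We will see that $g_1=g$ for the Schwarzschild metric. In general $g_1$ need not have its Schouten tensor in $\bar\Gamma_2$, but $\sigma_2(A_{g_1})$ is non-positive up to a divergence.

\subsection{A second divergence identity}\label{SSec:Second}

Define
\[
g_c=(U_+U_-)^{\frac2{n-2}}g,\qquad t=\frac1{n-2}\log\frac{U_+}{U_-}.
\]
In this subsection all operations refer to $g_c$ unless indicated otherwise. The metrics $g_\pm:=U_\pm^{4/(n-2)}g=e^{\pm2t}g_c$ are scalar-flat. By \eqref{Eq:Conf} this means
\[
\Delta t=0,\qquad\tr A_{g_c}=\frac{n-2}2|dt|^2 .
\]
Hence the tensors
\[
K=\nabla^2t,\qquad E_c=A_{g_c}-\tfrac12|dt|^2g_c+dt\otimes dt
\]
are trace-free. We have $\Ric_{g_c}\nabla t=(n-2)E_c\nabla t$, and the tensor $\frac12|dt|^2g_c-dt\otimes dt$ is divergence-free. So the Ricci identity and the Bianchi identity give
\begin{equation}\label{Eq:KE}
\Div K=(n-2)E_c\nabla t,\qquad\Div E_c=(n-2)K\nabla t .
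\end{equation}

Put $\theta=\tanh\frac{at}2$ and $\varrho=\cosh^2\frac{at}2=(1-\theta^2)^{-1}$. Then $g_1=(4\varrho)^{2/a}g_c$. By \eqref{Eq:Conf}, $A_{g_\pm}=E_c\mp K$, and
\begin{equation}\label{Eq:A1}
A_{g_1}=B+E,\qquad B=\frac1\varrho\Big(\frac12|dt|^2g_c-\frac n4dt\otimes dt\Big),\qquad E=E_c-\theta K .
\end{equation}
Note that $|B|=\tr B$, so $T(B)\ge0$ and $\sigma_2(B)=0$.

\begin{proposition}\label{Prop:Second}
Let $\kappa_n=\frac1{2(n-2)}+\frac1n$ and $\Xi=\kappa_nK\nabla t-\frac1n\sinh(at)E\nabla t$. Then
\[
\Big(-2\sigma_2(\lambda(A_{g_1}))-\frac13|E|_{g_1}^2\Big)dv_{g_1}\ge\Big(\frac83\varrho^2|E|^2+4|K|^2-8n\Div\Xi\Big)dv_{g_c}.
\]
\end{proposition}

\begin{proof}
Since $\theta\sinh(at)=\cosh(at)-1$, we can write $\Xi=\alpha K\nabla t+\beta E_c\nabla t$ with
\[
\alpha=\frac1{2(n-2)}+\frac{\cosh(at)}n,\qquad\beta=-\frac{\sinh(at)}n .
\]
Using $n-2-a=\frac n2$, we get $(n-2)\alpha+\beta'=\varrho$ and $\alpha'+(n-2)\beta=-\varrho\theta$. By \eqref{Eq:KE},
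\begin{align*}
\Div\Xi&=\varrho E_c(\nabla t,\nabla t)-\varrho\theta K(\nabla t,\nabla t)+\alpha|K|^2+\beta\langle E_c,K\rangle\\
&=\varrho E(\nabla t,\nabla t)+\kappa_n|K|^2-\frac2n\varrho\theta\langle E,K\rangle .
\end{align*}
By \eqref{Eq:A1}, the $\sigma_2$ of $A_{g_1}$ with respect to $g_c$ is $\frac n{4\varrho}E(\nabla t,\nabla t)-\frac12|E|^2$. Passing from $g_c$ to $g_1$ multiplies densities that are quadratic in the curvature by $(4\varrho)^{(n-4)/a}=16\varrho^2$. So the left-hand side of the proposition is $16\,dv_{g_c}$ times
\[
\frac23\varrho^2|E|^2-\frac n2\varrho E(\nabla t,\nabla t)=\frac23\varrho^2|E|^2-\varrho\theta\langle E,K\rangle+\frac{n\kappa_n}2|K|^2-\frac n2\Div\Xi .
\]
Finally, $\frac{n\kappa_n}2>\frac34$ and $|\varrho\theta\langle E,K\rangle|\le\frac12\varrho^2|E|^2+\frac12|K|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Cap}}

\noindent{\it Step 1: Boundary terms.} Consider an end $\cE_i$ labelled $+$; the other case is symmetric. Let $\ell=\cC_i^{1/(n-2)}$. By Lemma \ref{Lem:Lin}, for some $\epsilon>0$,
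\begin{equation}\label{Eq:Cyl}
t=\log\frac r\ell+O_2(r^{-\epsilon}),\qquad g_c=\frac{\ell^2}{r^2}\big(\delta+O_2(r^{-\epsilon})\big).
\end{equation}
In particular $|K|_{g_c}\to0$. By Lemma \ref{Lem:Flat}, $A_{g_+}\in L^2(\cE_i)$. So there are radii $r_j\to\infty$ with
\begin{equation}\label{Eq:Radii}
r_j\int_{S_{r_j}}|A_{g_+}|_\delta^2\,dS_\delta\to0 .
\end{equation}

We have $E=A_{g_+}+(1-\theta)K$, and $(1-\theta)\sinh(at)$ is bounded in $\cE_i$. Hence $|\Xi|_{g_c}\le C\big(|K|_{g_c}+r^{a+2}|A_{g_+}|_\delta\big)$. Since $2a=n-4$, \eqref{Eq:Radii} and the Cauchy--Schwarz inequality show that the flux of $\Xi$ through $S_{r_j}$ tends to zero.

Next, $g_1=e^{2\phi_1}g_+$ with
\[
\phi_1=\frac2a\log(1+e^{-at})=\frac2a\Big(\frac\ell r\Big)^a+O_2(r^{-a-\epsilon}),
\]
after decreasing $\epsilon$. Therefore
\[
V[g_+,g_1]\cdot\nu=4(n-1)\ell^{2a}r^{1-n}+O\big(r^{1-n-\epsilon}+r^{-a-1}|A_{g_+}|\big).
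\]
By \eqref{Eq:Radii} and Lemmas \ref{Lem:Change} and \ref{Lem:Flat}, $m_2(g_1,r_j)\to4\ell^{n-4}$. Applying Lemma \ref{Lem:Change} once more,
\begin{equation}\label{Eq:Flux1}
\int_{S_{r_j}}V[g_1,g]\cdot\nu\to(n-1)\,\omega\Big(m_2(\cE_i)-4\,\cC_i^{\frac{n-4}{n-2}}\Big).
\end{equation}

\medskip
\noindent{\it Step 2: The inequality.} Write $g=e^{2\phi}g_1$. We apply Corollary \ref{Cor:Ineq} with $g'=g_1$ and the decomposition \eqref{Eq:A1}, and then Proposition \ref{Prop:Second}. We integrate over the region cut off in each end by the sphere $S_{r_j}$ chosen for that end, and let $j\to\infty$. By Step 1,
\begin{multline*}
(n-1)\,\omega\sum_i\Big(m_2(\cE_i)-4\,\cC_i^{\frac{n-4}{n-2}}\Big)\\
\ge\int_X\Big(\frac83\varrho^2|E|_{g_c}^2+4|K|_{g_c}^2\Big)dv_{g_c}+\frac{n-4}{12}\int_X|d\phi|_{g_1}^4\,dv_{g_1}.
\end{multline*}
This proves \eqref{Eq:Cap}.

\medskip
\noindent{\it Step 3: The case of equality.} If equality holds, then $g=g_1$ and $K=0$. The function $t$ is proper and $g_c$ is complete, so $(X,g_c)$ splits as $\RR\times N$ with $N$ compact and connected. By \eqref{Eq:Cyl}, $|dt|=1/\ell$ and $N$ has constant curvature $\ell^{-2}$. It is simply connected because the ends are. Hence $g_c=\ell^2(dt^2+g_{\SSphere^{n-1}})$. With $|x|=\ell e^t$, the metric $g=(4\varrho)^{2/a}g_c$ is \eqref{Eq:Schw} with $m=2\ell^a$.

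Conversely, write \eqref{Eq:Schw} as $u^{4/(n-2)}\delta$ and put $\ell^a=m/2$. Then $U_+=1/u$ and $U_-=(\ell/r)^{n-2}/u$. Both ends have capacity $\ell^{n-2}$ and mass $m^2=4\ell^{n-4}$. \hfill$\Box$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{Cor:Boundary}]
As the boundary is totally geodesic, the doubled metric is $C^{2,1}$ in Fermi coordinates. On the double, $U_\pm\in W^{3,q}_{\rm loc}$ for all $q<\infty$. So the fields $V$ and $\Xi$ lie in $W^{1,q}_{\rm loc}$, and the proof of Theorem \ref{Thm:Cap} applies. On $X$ we have $U_\pm=\frac12(U_N\pm U_D)$. Both ends therefore have mass $m_2$ and capacity $\cC$. Finally, $X=\{t\ge0\}$, which identifies the case of equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Green}]
By (G1), $b_i\ge0$, and we may assume that both numbers are finite. The idea is to replace $u$ by a smooth metric satisfying (H) with almost the same data.

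Let $g^{(i)}=G_{p_i}^{4/(n-2)}g_M$ and $w_i=u/G_{p_i}\ge1$. By the hypothesis at $p_i$ and the weighted estimates behind Lemma \ref{Lem:Lin}, we have $g^{(i)}=\delta+O_3(r^{-\tau_0})$ in inverted coordinates, for some $\tau_0>a$. Moreover $\limsup_{r\to\infty}r^a(w_i^s-1)=b_i$.

Fix $b_i'>b_i$ and $0<\gamma<\min(a,\tau_0-a)$. For $0<\eta<\frac12$ consider
\[
\tilde g^{(i)}=\psi_i^{4/a}g^{(i)},\qquad\psi_i=1-\eta+b_i'r^{-a}-r^{-a-\gamma}.
\]
By \eqref{Eq:Conf}, its Schouten tensor is $\frac2{a(1-\eta)}$ times a tensor with Euclidean eigenvalues
\[
ab_i'r^{-a-2}(-a-1,1,\dots,1)+(a+\gamma)r^{-a-\gamma-2}(a+\gamma+1,-1,\dots,-1)+o(r^{-a-\gamma-2}).
\]
The first term lies on $\partial\Gamma_2$, and the second moves it strictly inside. So there is $r_0$, independent of $\eta$, such that $\lambda(A_{\tilde g^{(i)}})\in\Gamma_2$ for $r\ge r_0$. Also $\sigma_2=O(r^{-n-\gamma})$ and $|W|^2=O(r^{-4-2\tau_0})$, so $L_2$ is integrable. The mass of $\tilde g^{(i)}$ is $4(1-\eta)^2b_i'^2$.

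Enlarge $r_0$, and then take $\eta$ small, so that $w_i^s<\psi_i$ on $S_{r_0}$. For large $r_1$ we have $\psi_i<1\le w_i^s$ on $S_{r_1}$. Both strict inequalities persist when $u$ is replaced by a smooth approximation $u_j$ from (G2).

On $\{r_0\le r\le r_1\}$, write the two smooth metrics as $e^{2\phi_1}g_M$ and $e^{2\phi_2}g_M$, with Schouten tensors $A^{(1)}$ and $A^{(2)}$. Let $\vartheta$ be a smooth even convex function equal to $|\cdot|$ outside a small interval. Take the regularized minimum $\tilde\phi=\frac12\big(\phi_1+\phi_2-\vartheta(\phi_1-\phi_2)\big)$. With $\xi=d(\phi_1-\phi_2)$ and $\mu_{1,2}=\frac12(1\mp\vartheta')\in[0,1]$, the Schouten tensor of $e^{2\tilde\phi}g_M$ is
\[
\mu_1A^{(1)}+\mu_2A^{(2)}+\tfrac12\vartheta''\xi\otimes\xi+\mu_1\mu_2\big(\tfrac12|\xi|^2g_M-\xi\otimes\xi\big).
\]
Each term has eigenvalues in $\bar\Gamma_2$, and hence so does the sum.

We obtain a metric on $M\setminus\{p_1,p_2\}$ which satisfies (H) and equals $\tilde g^{(i)}$ near $p_i$. Its poles have strength $(1-\eta)^{1/s}$, so both ends have capacity $(1-\eta)^{2/s}G_{p_1}(p_2)$. Theorem \ref{Thm:Cap} gives
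\[
b_1'^2+b_2'^2\ge2(1-\eta)^2G_{p_1}(p_2)^{2s}.
\]
Let $\eta\to0$ and then $b_i'\to b_i$. On the round sphere, $u^s=G_{p_1}^s+G_{p_2}^s$ by \eqref{Eq:Schw} and uniqueness, so equality holds.
\end{proof}

\appendix

\section{Scalar-flat ends with square integrable Weyl tensor}\label{Sec:App}

\begin{proof}[Proof of Lemma \ref{Lem:Flat}]
Write $g'=\delta+h$ and extend $h$ smoothly to $\RR^n$. The curvature of $g'$ differs from its linearization by $O(r^{-2-2\tau})$. This error is square integrable because $4+4\tau>n$. Hence $\dot W(h)$ and $\tr\dot A(h)$ belong to $L^2(\RR^n)$.

Consider the symbol of the linearized curvature at $\xi\ne0$, in an orthonormal frame with $e_1$ parallel to $\xi$. Up to the symmetries of the curvature tensor, its only non-zero components are $\mathsf k_{ij}=R_{1i1j}$ with $i,j\ge2$. For such a tensor,
\[
|{\rm Rm}|^2=4|\mathsf k|^2,\qquad|\Ric|^2=|\mathsf k|^2+|\tr\mathsf k|^2,\qquad R=2\tr\mathsf k .
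\]
So $|{\rm Rm}|^2-4|\Ric|^2+|R|^2=0$. By \eqref{Eq:L2}, this says that
\begin{equation}\label{Eq:Symbol}
|W|^2+4(n-2)(n-3)\big(|\tr A|^2-|A|^2\big)=0
\end{equation}
on the range of the symbol. On this range, $A$ is thus a linear function of $(W,\tr A)$, with coefficients that are smooth and homogeneous of degree zero in $\xi$.

It follows that the Fourier transform of $\dot A(h)$ agrees with an $L^2$ function away from the origin. So $\dot A(h)$ is the sum of an $L^2$ function and a polynomial. The polynomial is zero, since $\dot A(h)\to0$ at infinity. Hence $\dot A(h)$ and $A_{g'}$ are square integrable. By Plancherel's theorem and \eqref{Eq:Symbol}, $\int_{\RR^n}Q(h)\,dx=0$. This means that $m_2(g',r)\to0$.
\end{proof}

\end{document}
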